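\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Periodic $Y$-systems of rank 2]{Periodic $Y$-Systems of Rank 2:\\
An Elementary Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Mizuno's classification of the periodic
$Y$-systems of rank~2 with the symplectic property. The periodicity of the six
systems follows from time reversal and a few short identities. For the
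converse, solutions of a linear recurrence in the tropical semifield bound the
coefficients, and the symplectic relation then determines the system. Cluster
algebras enter only through the definition of the equivalence in the statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A $Y$-system is a recurrence of the form
\begin{equation}\label{eq:Y}
 Y_i(u)\,Y_i(u-r_i)=\prod_{j\in I}\prod_{p=1}^{r_i-1}
 \frac{\bigl(1+Y_j(u-p)\bigr)^{n^-_{ij;p}}}
      {\bigl(1+Y_j(u-p)^{-1}\bigr)^{n^+_{ij;p}}}
 \qquad (i\in I,\ u\in\Z).
\end{equation}
Here $I$ is a finite set, whose size is called the rank, the $r_i$ are positive
integers, the $n_{ij;p}$ are integers that vanish unless $0<p<r_i$, and
$n^\pm=\max(\pm n,0)$. Zamolodchikov \cite{Zam} observed that the systems
attached to Dynkin diagrams are periodic, and Fomin and Zelevinsky \cite{FZY}
proved it. Classifications of periodic systems with all $r_i=2$ are given in
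\cite{FZ4,GP}.

Mizuno \cite{Miz1} characterized the systems that come from cluster algebras by
a symplectic property, and in \cite{Miz2} he classified the periodic ones of
rank~2, with arbitrary $r_i$. His proof of periodicity finds two reddening
sequences for each of six quivers, and then applies the separation formula
\cite{FZ4} and theorems on $C$-matrices \cite{BDP,CHL}. He notes that one could
instead use the finite type classification \cite{FZ2}, or a calculation in a
universal algebra, which is not carried out there. His proof that the list is
complete starts from a positivity theorem \cite[Theorem~5.5]{Miz1}. It then
searches through seven families of integer matrices, with the help of two
exclusion lemmas and four lemmas that restore the shifts.

In this paper we prove the same classification directly from \eqref{eq:Y}. None
of the theorems just mentioned is used, and no computer calculation is needed.

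\subsection{Main result}
From now on $I=\{1,2\}$. We encode \eqref{eq:Y} by the pair of matrices
\[
 A_\pm(z)=\diag(1+z^{r_1},\,1+z^{r_2})
 -\Bigl(\sum_p n^\pm_{ij;p}z^p\Bigr)_{i,j\in I}.
\]
A \emph{semifield} is a multiplicative abelian group with a commutative and
associative addition over which the multiplication distributes.

\begin{Definition}
Let $\Y$ be the set of pairs with the \emph{symplectic property}
\begin{equation}\label{eq:symp}
 A_+(z)A_-(z^{-1})^{\mathsf T}=A_-(z)A_+(z^{-1})^{\mathsf T}.
\end{equation}
A pair is of \emph{finite type} if every solution of \eqref{eq:Y}, in every
semifield, is periodic in $u$. It is \emph{indecomposable} if $A_+$ and $A_-$
are not both diagonal.
\end{Definition}

To \emph{change sign} is to exchange $A_+$ and $A_-$. This replaces each
solution $Y$ by $Y^{-1}$, so it preserves finite type. Change of slices is
recalled in Section~\ref{sec:slices}.

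\begin{table}[t]
\centering
\begin{tabular}{c|l|l|c}
\hline
 & $A_+(z)$ & $A_-(z)$ & $\Omega$\\ \hline
(1) & $\mat{1+z^2}{-z}{-z}{1+z^2}$
    & $\mat{1+z^2}{0}{0}{1+z^2}$ & 10\\[10pt]
(2) & $\mat{1+z^2}{-z}{-z-z^5}{1+z^6}$
    & $\mat{1+z^2}{0}{-z^3}{1+z^6}$ & 14\\[10pt]
(3) & $\mat{1+z^2}{-z}{-z-z^5-z^9}{1+z^{10}}$
    & $\mat{1+z^2}{0}{-z^3-z^7}{1+z^{10}}$ & 28\\[10pt]
(4) & $\mat{1+z^2}{-z}{-z}{1+z^2}$
    & $\mat{1-z+z^2}{0}{0}{1-z+z^2}$ & 12\\[10pt]
(5) & $\mat{1+z^2}{-z}{-z-z^2}{1+z^3}$
    & $\mat{1-z+z^2}{0}{0}{1+z^3}$ & 8\\[10pt]
(6) & $\mat{1+z^2}{-z}{-z}{1-z+z^2}$
    & $\mat{1+z^2}{0}{0}{1+z^2}$ & 7\\ \hline
\end{tabular}
\medskip
\caption{The six pairs, and a period $\Omega$ of all their solutions.}
\label{tab}
\end{table}

\begin{Theorem}[{\cite[Theorem~1.5]{Miz2}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] The six pairs in Table~\ref{tab} belong to $\Y$ and are of finite
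type.
\item[(ii)] Permutation of the indices, change of sign and change of slices
take each indecomposable pair of finite type in $\Y$ to one, and only one, of
these six.
\end{enumerate}
\end{Theorem}

The periodicity in (i) is proved in Section~\ref{sec:period}. All six systems
are invariant under $u\mapsto-u$. Hence a term that is given by a formula
invariant under this reflection equals its mirror image, and only half a period
has to be examined. The proof of (ii) has three steps.
\begin{enumerate}
\item[Step 1.] On nonnegative sequences, the tropical form of \eqref{eq:Y} is
the linear recurrence $A_-(z)y=0$. A positive root of $\det A_-$ would produce
a nonperiodic solution (Proposition~\ref{prop:pos}).
\item[Step 2.] Parity and extreme terms in \eqref{eq:symp} show that one of the
two off-diagonal positions carries a single monomial (Lemma~\ref{lem:mono}).
\item[Step 3.] The off-diagonal part of \eqref{eq:symp} becomes one polynomial
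equation. Its solutions give the six pairs up to a change of the time
coordinate (Proposition~\ref{prop:class}), which is a change of slices
(Lemma~\ref{lem:slice}).
\end{enumerate}

\begin{Remark}
Several ingredients have precedents. Counting terms modulo~2 and comparing
extreme exponents are used in \cite[Lemmas~3.4--3.6]{Miz2}; here they are
applied before any enumeration. Tropical dynamics is used to obtain positivity
conditions from periodicity in \cite{GP}, and Perron--Frobenius vectors of
linear pieces of tropical mutation loops are studied in \cite{IK}. System (1) is
the Lyness recurrence \cite{Lyn}. Explicit solutions of the classical and
sine-Gordon systems are known \cite{FS,GT,Vol,NS}, and cover every row except
(3). The variables $x$ in Section~\ref{sec:period} come from the standard
passage to the $T$-system \cite{FZ4,Miz1}, and the variable $p$ used for (3) is
suggested by the 2-frieze rule \cite{MOT}.
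\end{Remark}

\begin{Remark}
The reddening sequences of \cite{Miz2} also give quantum dilogarithm identities.
We do not reprove those, nor the results there on Nahm sums.
\end{Remark}

\section{$Y$-systems over the real numbers}

\subsection{Preliminaries on semifields}\label{sec:prelim}
Equation \eqref{eq:Y} expresses either of $Y_i(u)$ and $Y_i(u-r_i)$ through the
other and through values at times strictly in between. So for any $u_0$,
arbitrary initial values $Y_i(u_0+p)$, $0\le p<r_i$, extend uniquely to a
solution: first recursively forwards, then backwards. Each $Y_i(u)$ is a
quotient of two nonzero polynomials in the initial values. These polynomials
have nonnegative integer coefficients and do not depend on the semifield.

\begin{Lemma}\label{lem:real}
If all solutions in $\R_{>0}$ have period $\Omega$, then so do all solutions in
any semifield.
\end{Lemma}

\begin{proof}
Write $Y_i(u)=f/g$ and $Y_i(u+\Omega)=f'/g'$ as above. Then $fg'=f'g$ at all
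positive real points. This is therefore an identity of polynomials, and it
holds in every semifield.
\end{proof}

\subsection{Periodicity and time reversal}\label{sec:period}

\begin{Proposition}\label{prop:period}
For each pair in Table~\ref{tab}, every solution has period $\Omega$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:real} we may work in $\R_{>0}$. Put $v_u=Y_1(u)^{-1}$ and
$w_u=Y_2(u)^{-1}$. We write each equation or definition at one position only;
it stands for all its translates. The six systems are
\begin{align*}
&(1)& v_{-1}v_1&=1+w_0, & w_{-1}w_1&=1+v_0;\\
&(2)& v_{-1}v_1&=1+w_0, & w_{-3}w_3&=\frac{(1+v_{-2})(1+v_2)}{1+v_0^{-1}};\\
&(3)& v_{-1}v_1&=1+w_0, &
 w_{-5}w_5&=\frac{(1+v_{-4})(1+v_0)(1+v_4)}{(1+v_{-2}^{-1})(1+v_2^{-1})};\\
&(4)& v_{-1}v_1&=\frac{1+w_0}{1+v_0^{-1}}, &
 w_{-1}w_1&=\frac{1+v_0}{1+w_0^{-1}};\\
&(5)& v_{-1}v_1&=\frac{1+w_0}{1+v_0^{-1}}, & w_{-1}w_2&=(1+v_0)(1+v_1);\\
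&(6)& v_{-1}v_1&=1+w_0, & w_{-1}w_1&=(1+v_0)(1+w_0).
\end{align*}
Each system is invariant under $u\mapsto-u$. An identity that holds for all
solutions may therefore be reflected as well as translated. This also applies
to the sequences $U,V,x,p$ below, because their definitions commute with
reflection.

\smallskip\noindent\emph{System} (1). We have
\[
 v_0w_1w_3=v_0(1+v_2)=1+v_0+w_1=w_1(1+w_{-1})=w_1v_{-2}v_0 .
\]
Thus $w_3=v_{-2}$, and by reflection $w_{-3}=v_2$. So $10$ is a period.

\smallskip\noindent\emph{Systems} (2) \emph{and} (3). Let $\ell=3$ and $\ell=5$,
respectively. Put
\[
 U_0=\frac{w_{-1}w_1}{1+v_0},\qquad V_0=v_0U_0,
 \qquad\text{so that}\qquad U_0+V_0=w_{-1}w_1 .
\]
The second equation of (2) says that $U_{-2}U_2=V_0$, and we put $x_0=U_0$. The
second equation of (3) says that $U_{-4}U_0U_4=V_{-2}V_2$, and we put
$x_0=U_{-2}U_2/V_0$. This gives
\[
 (U_0,V_0)=(x_0,\ x_{-2}x_2)\ \text{ for (2)},\qquad
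 (U_0,V_0)=(x_{-2}x_2,\ x_{-4}x_0x_4)\ \text{ for (3)}.
\]
In both cases $V_{-1}=x_{-\ell}U_1$ and $V_1=x_\ell U_{-1}$, whence
\begin{equation}\label{eq:xx}
 x_{-\ell}x_\ell=v_{-1}v_1=1+w_0 .
\end{equation}
As $x$ determines $v=V/U$ and $w$, it suffices to find a period of $x$. Now
\[
 w_0(w_{-2}+U_{-1})=V_{-1}+(1+w_0)U_{-1}=x_{-\ell}(U_1+V_1)=x_{-\ell}w_0w_2 .
\]
Cancelling $w_0$ and translating by $2$, we obtain
\begin{equation}\label{eq:key}
 x_{2-\ell}\,w_4=w_0+U_1 .
\end{equation}

For (2), equations \eqref{eq:xx} and \eqref{eq:key} give
\[
 x_{-1}x_1x_7=x_{-1}(1+w_4)=x_{-1}+w_0+x_1 .
\]
Reflection fixes $x_{-1}x_1$ and the right-hand side. Hence $x_7=x_{-7}$, and
$14$ is a period.

For (3), equation \eqref{eq:key} reads $x_{-3}w_4=w_0+x_{-1}x_3$. Put
$p_0=x_{-6}x_6-x_0$. Since $x_{-1}x_9=1+w_4$, we get
\[
 x_{-1}p_3=x_{-3}(1+w_4)-x_{-1}x_3=x_{-3}+w_0 .
\]
Translating this by $4$ gives $x_3p_7=x_1+w_4$. Reflecting it and translating
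by $-3$ gives $x_{-2}p_{-6}=x_0+w_{-3}$. From the first of these,
\[
 x_{-3}x_3\,p_7=x_{-3}x_1+w_0+x_{-1}x_3 ,
\]
so $p_7=p_{-7}$ by reflection. Therefore $x_2x_{14}=x_8+p_8=x_8+p_{-6}$, and the
second one yields
\[
 x_{-2}x_2\,x_{14}=x_{-2}x_8+x_{-2}p_{-6}=1+w_3+x_0+w_{-3}.
\]
By reflection $x_{14}=x_{-14}$, so $28$ is a period.

\smallskip\noindent\emph{System} (4). Put $q_0=v_0w_0$, $F_0=(1+v_0)(1+v_1)$ and
$G_0=(1+w_0)(1+w_1)$. The product of the two equations is $q_{-1}q_1=q_0$.
Multiplying each equation by its translate by $1$ gives
\[
 v_0v_3=G_1/F_1,\qquad w_{-3}w_0=F_{-2}/G_{-2}.
\]
Eliminating $w_2$ from $G_1$ and $v_{-2}$ from $F_{-2}$, we find
\[
 w_0G_1=w_0+w_1(1+w_0)+q_1,\qquad v_0F_{-2}=q_{-1}+v_{-1}(1+v_0)+v_0 .
\]
Multiplication by $q_1/v_0$ turns the second sum into the first, term by term.
So $w_0G_1=q_1F_{-2}$. The system is symmetric in $v$ and $w$, so also
$v_0F_1=q_1G_{-2}$. The quotient of these two identities is $v_3=w_{-3}$. By
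symmetry $w_3=v_{-3}$, and $12$ is a period.

\smallskip\noindent\emph{System} (5). Eliminating first $v_3$, and then $v_2$
and $w_2$, we have
\[
 w_1w_4=(1+v_2)(1+v_3)=1+\frac{v_2}{v_1}(1+v_1+w_2)
 =1+\frac{(1+w_1)(1+v_0+w_{-1})}{v_0w_{-1}} .
\]
That is,
\[
 v_0\,(w_{-1}w_1w_4-1-w_{-1}-w_1)=(1+w_{-1})(1+w_1).
\]
By reflection $w_4=w_{-4}$. The same identity expresses $v$ through $w$, so $8$
is a period.

\smallskip\noindent\emph{System} (6). Put $x_0=w_0/v_0$. Then
$x_{-1}x_1=1+v_0$, so $x$ determines $v$ and $w$. We have
\[
 v_1x_2x_4=v_1(1+v_3)=1+v_1+w_2=x_2(x_0+v_2),
\]
and hence $v_0v_1x_4=v_0x_0+v_0v_2=1+w_0+w_1$. The reflection $u\mapsto1-u$
gives $x_4=x_{-3}$, so $7$ is a period.
\end{proof}

\subsection{Tropical solutions and positivity}
The next statement replaces \cite[Theorem~5.5]{Miz1} for our purposes. It does
not require the symplectic property.

\begin{Proposition}\label{prop:pos}
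For a pair of finite type, the determinants and the diagonal entries of
$A_+(\lambda)$ and $A_-(\lambda)$ are positive for all real $\lambda>0$.
\end{Proposition}

\begin{proof}
By change of sign it is enough to treat $A=A_-$. Consider the semifield $\R$
with multiplication $+$ and addition $\max$. For an element $y\ge0$, the
expressions $1+Y$ and $1+Y^{-1}$ become $y$ and $0$. So on nonnegative sequences
\eqref{eq:Y} is the linear recurrence $A(z)y=0$, where $(zy)(u)=y(u-1)$. Taking
initial values at a large time $u_0$, as in Section~\ref{sec:prelim}, we
conclude:
\begin{itemize}
\item[$(*)$] if $y\colon\Z\to\R^2$ satisfies $A(z)y=0$ and $y(u)\ge0$ for all
large $u$, then $y$ is eventually periodic.
\end{itemize}

The polynomial $D=\det A$ and the diagonal entries of $A$ are monic with
constant term $1$, so they are positive near $0$ and near $\infty$. The
off-diagonal entries are nonpositive on $(0,\infty)$, so $D\le0$ at any positive
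root of a diagonal entry. It therefore suffices to show that $D$ has no positive
root.

Suppose it has one, and let $\lambda$ be the smallest or the largest. The
diagonal entries do not vanish on $(0,\lambda)$, respectively on
$(\lambda,\infty)$. Hence the adjugate $\adj A(\lambda)$ has nonnegative
entries. It follows that $A(\lambda)\xi=0$ for some nonzero $\xi\ge0$: take a
nonzero column of the adjugate, or $\xi=(1,0)^{\mathsf T}$ if $A(\lambda)=0$.
Applying $(*)$ to $y(u)=\lambda^{-u}\xi$ gives $\lambda=1$.

Thus $1$ is the only positive root, and $D$ and the entries of $\adj A$ are
nonnegative on $(0,\infty)$. Any of these polynomials that vanishes at $1$ is
therefore divisible by $(1-z)^2$. Let $\xi(z)$ be a column of $\adj A(z)$ with
$\xi(1)\ne0$, or $(1,0)^{\mathsf T}$ if $A(1)=0$. In either case $A(z)\xi(z)$ is
divisible by $(1-z)^2$, and so annihilates the sequence $u\mapsto u$. Applying
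$\xi(z)$ to this sequence, we obtain the solution
\[
 y(u)=u\,\xi(1)-\xi'(1)
\]
of $A(z)y=0$. A coordinate with $\xi_i(1)=0$ has $\xi_i'(1)=0$ and is
identically zero. The remaining coordinates, of which there is at least one,
tend to $+\infty$. This contradicts $(*)$.
\end{proof}

\section{Classification}

\subsection{Change of slices}\label{sec:slices}
We recall the definition from \cite[Sections~2.2 and~3.1]{Miz2}. For points
$X=(i,u)$ and $X'=(j,u')$ of $I\times\Z$, write $n(X,X')=n_{ij;u-u'}$. A pair in
$\Y$ defines a quiver on $R=\{(i,p)\mid 0\le p<r_i\}$, with signed adjacency
matrix
\begin{equation}\label{eq:B}
\begin{split}
 B_{XX'}={}&-n(X,X')+n(X',X)\\
 &+\sum_{Z\in I\times\Z_{\ge0}}
 \bigl(n^+(X,Z)\,n^-(X',Z)-n^-(X,Z)\,n^+(X',Z)\bigr).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:B0}
 B_{(i,p)(j,0)}=-n_{ij;p}.
\end{equation}
One time step consists of the quiver mutations at the nonadjacent vertices
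$(1,0)$ and $(2,0)$, followed by the relabelling
$(i,p)\mapsto(i,\,p-1 \bmod r_i)$. For an indecomposable pair, this step
preserves the quiver and permutes its connected components cyclically
\cite[Lemma~3.16 and Proposition~3.24]{Miz1}. (These facts are needed only for
the definition to make sense.) Following one component until it returns gives a
cyclic sequence of mutations and relabellings. Two pairs are \emph{related by
change of slices} if their cyclic sequences agree up to renaming vertices and
commuting mutations at nonadjacent vertices.

For a pair $A_\pm$ in Table~\ref{tab} and $m,e\in\frac12\Z$ with $|e|<m$, put
\[
 A^{m,e}_\pm(z)=\diag(1,z^{-e})\,A_\pm(z^m)\,\diag(1,z^{e}).
\]

\begin{Lemma}\label{lem:slice}
If $A_\pm^{m,e}$ belongs to $\Y$, then it is related to $A_\pm$ by change of
slices.
\end{Lemma}

\begin{proof}
Since $A_\pm=A_\pm^{1,0}$, it suffices to show that the cyclic sequence of
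$A^{m,e}_\pm$ is independent of $(m,e)$, up to the allowed changes. Put
$(t,\epsilon)=(2m,\,m-e)$ for (1)--(3) and $(t,\epsilon)=(m,\,-e)$ for (4)--(6).
As $A_\pm^{m,e}$ has integer exponents, $t$ and $\epsilon$ are integers.
Moreover $|\epsilon|<t$, and $r_i/t$ is an integer independent of $(m,e)$.
Choose integers $0\le u_1,u_2<t$ with $u_2-u_1=\epsilon$, and let $S$ be the set
of points
\[
 X_{i,k}=(i,\,u_i+kt)\qquad(i\in I,\ k\in\Z).
\]
The time of $X_{i,k}$ is nonnegative exactly when $k\ge0$, and $X_{i,k}\in R$
exactly when $0\le k<r_i/t$.

By Table~\ref{tab}, each $z^{u_j-u_i}\sum_p n_{ij;p}z^p$ is a polynomial in
$z^t$ with coefficients independent of $(m,e)$. So $n(X,X')=0$ if just one of
$X,X'$ lies in $S$, and $n(X_{i,k},X_{j,l})$ is independent of $(m,e)$. By
\eqref{eq:B}, no arrow leaves or enters $R\cap S$, and the quiver on the
vertices $X_{i,k}\in R$ is independent of $(m,e)$. It is connected: for
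$(m,e)=(1,0)$, the arrows \eqref{eq:B0} already connect it.

This component returns after exactly $t$ steps. During these steps it is
mutated once at $X_{1,0}$ and once at $X_{2,0}$, and the total relabelling
lowers $k$ by one modulo $r_i/t$. For (1)--(3) we have $\epsilon>0$, so
$X_{1,0}$ always comes first. For (4)--(6) the order depends on $e$, but the two
vertices are nonadjacent, as we see by taking $(m,e)=(1,0)$. The two mutations
therefore commute.
\end{proof}

\begin{Lemma}\label{lem:distinct}
No two pairs in Table~\ref{tab} are related by permuting the indices, changing
sign and changing slices.
\end{Lemma}

\begin{proof}
Consider the number of vertices of a component, together with the unordered
valencies of the two mutated vertices at the moments of their mutations. These
data are unaffected by renaming vertices. They are unaffected by change of
sign, which reverses all arrows. They are also unaffected by commuting
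mutations, since a mutation does not change the arrows at a nonadjacent vertex.
The number of vertices is $(r_1+r_2)/t$, and by \eqref{eq:B0} the valency of
$(j,0)$ is $\sum_{i,p}|n_{ij;p}|$. For (1)--(6) we obtain the distinct values
\[
 (2;1,1),\quad(4;3,1),\quad(6;5,1),\quad(4;2,2),\quad(5;3,1),\quad(4;2,1).
 \qedhere
\]
\end{proof}

\subsection{Proof of the classification}
Write $\bar f(z)=f(z^{-1})$ and
\[
 A_\pm(z)=\mat{a_\pm}{-b_\pm}{-c_\pm}{d_\pm},\qquad
 A_\pm(1)=\mat{\alpha_\pm}{-\beta_\pm}{-\gamma_\pm}{\delta_\pm}.
\]
The symplectic property consists of the conditions
\begin{gather}
 a_+\bar a_-+b_+\bar b_-\ \text{ and }\ d_+\bar d_-+c_+\bar c_-
 \ \text{ are invariant under }z\mapsto z^{-1},\label{eq:diag}\\
 \bar a_-c_+-\bar a_+c_-=\bar b_+d_--\bar b_-d_+ .\label{eq:off}
\end{gather}
For the pairs in Table~\ref{tab}, every entry $f$ in the $i$th row satisfies
$\bar f=z^{-r_i}f$. So \eqref{eq:diag} holds, and \eqref{eq:off} becomes
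$a_-c_+-a_+c_-=zd_-$, which is read off from the table. Together with
Proposition~\ref{prop:period}, this proves Theorem~\ref{thm:main}\,(i).

Now let $A_\pm\in\Y$ be indecomposable and of finite type.
Proposition~\ref{prop:pos} gives
\begin{equation}\label{eq:bound}
 \alpha_\pm,\delta_\pm\in\{1,2\},\qquad
 \beta_\pm\gamma_\pm<\alpha_\pm\delta_\pm\le4 .
\end{equation}
Thus $a_\pm$ equals $1+z^{r_1}$ if $\alpha_\pm=2$, and has the form
$1-z^p+z^{r_1}$ if $\alpha_\pm=1$. The same holds for $d_\pm$, with $r_2$ in
place of $r_1$.

We draw two consequences from the fact that $n^+_{ij;p}n^-_{ij;p}=0$. First,
both Laurent polynomials in \eqref{eq:diag} have constant term $2$. Their other
terms occur in pairs, so their values at $1$ are even:
\begin{equation}\label{eq:parity}
 \alpha_+\alpha_-\equiv\beta_+\beta_-,\qquad
 \delta_+\delta_-\equiv\gamma_+\gamma_-\pmod 2 .
\end{equation}
Second, there is no cancellation in $b=b_+-b_-$ or in $c=c_+-c_-$. The lowest
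and highest terms of $\bar a_\pm$ are $z^{-r_1}$ and $1$, and those of $d_\pm$
are $1$ and $z^{r_2}$. Hence the left side of \eqref{eq:off} vanishes only if
$c=0$, and the right side only if $b=0$. By indecomposability, $b$ and $c$ are
both nonzero. Comparing the lowest and highest terms of \eqref{eq:off},
coefficients included, we get
\begin{equation}\label{eq:ends}
 \operatorname{low}(c)=z^{r_1}\operatorname{low}(\bar b),\qquad
 \operatorname{high}(c)=z^{r_2}\operatorname{high}(\bar b).
\end{equation}

\begin{Lemma}\label{lem:mono}
After permuting the indices and changing sign, we may assume that $b_-=0$ and
$b_+=z^s$ for some $s$.
\end{Lemma}

\begin{proof}
Suppose first that all four of $\beta_\pm,\gamma_\pm$ are positive, and hence at
most $3$. If $\alpha_+=\alpha_-=1$, then \eqref{eq:bound} forces $\gamma_\pm=1$
and $\delta_\pm=2$, contrary to \eqref{eq:parity}. So $\alpha_+\alpha_-$ is
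even, and by \eqref{eq:parity} one of $\beta_\pm$ equals $2$, say $\beta_+$. In
the same way one of $\gamma_\pm$ equals $2$. Now \eqref{eq:bound} forces
$\gamma_+=1$, $\gamma_-=2$, $\beta_-=1$ and $\alpha_\pm=\delta_\pm=2$. At $z=1$,
equation \eqref{eq:off} then reads $-2=2$, which is absurd.

We may therefore assume that $b_-=0$. By \eqref{eq:ends}, the lowest and highest
terms of $c$ are terms of $c_+$. If $\beta_+=1$, we are done. Otherwise
$\gamma_+=1$ by \eqref{eq:bound}. The lowest and highest terms of $c$ then
coincide, so $c_-=0$, and we exchange the indices.
\end{proof}

\begin{Proposition}\label{prop:class}
Up to permuting the indices and changing sign, the given pair is
$A_\pm^{m,e}$ for some row of Table~\ref{tab} and some $m,e$.
\end{Proposition}

\begin{proof}
Normalize as in Lemma~\ref{lem:mono}, and put
\[
 m=r_1/2,\qquad e=s-m,\qquad \zeta=z^m,\qquad
 P=1+\zeta^2,\qquad Q=1-\zeta+\zeta^2 .
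\]
Then $|e|<m$, because $0<s<r_1$. Since $\beta_-=0$, one of $a_\pm$ equals $P$ by
\eqref{eq:parity}. If the other is $P-z^p$, then $z^{-p}P$ is invariant under
$z\mapsto z^{-1}$ by \eqref{eq:diag}, so $p=m$. Thus
\begin{equation}\label{eq:PQ}
 (a_+,a_-)\in\{(P,P),\,(P,Q),\,(Q,P)\}.
\end{equation}
In particular $\bar a_\pm=z^{-r_1}a_\pm$. Put $C_\pm=z^{s-r_1}c_\pm$ and
$C=C_+-C_-$, so that $b_+=z^e\zeta$ and $c_\pm=z^{-e}\zeta C_\pm$. Equations
\eqref{eq:off} and \eqref{eq:ends} become
\begin{equation}\label{eq:main}
 d_-=a_-C_+-a_+C_-,\qquad
 \operatorname{low}(C)=1,\qquad \operatorname{high}(C)=z^{r_2-r_1}.
\end{equation}

Suppose that $\gamma_+=1$. Then $C=1$, $r_2=r_1$ and $d_-=a_-$. As $c_-=0$, the
argument for \eqref{eq:PQ} applies to $(d_+,d_-)$ too. If $a_-=d_-=Q$, then
$a_+=d_+=P$, which is (4). If $a_-=d_-=P$, then $a_+$ and $d_+$ are not both $Q$
by \eqref{eq:bound}. This gives (1) or (6), possibly after exchanging the
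indices, which replaces $e$ by $-e$.

Suppose that $\gamma_+\ge2$. By \eqref{eq:bound} we have $\gamma_+\le3$, $a_+=P$
and $d_+=1+z^{r_2}$, and \eqref{eq:main} gives
$\delta_-=\alpha_-\gamma_+-2\gamma_-$.
\begin{itemize}
\item If $a_-=P$, then $\delta_-$ is even, so $1+z^{r_2}=(1+z^{r_1})C$. Hence
$r_2$ is an odd multiple of $r_1$, and $C=1-\zeta^2+\zeta^4-\cdots$ has
$\gamma_+$ positive terms. This is (2) for $\gamma_+=2$ and (3) for
$\gamma_+=3$.
\item If $a_-=Q$, then $(\gamma_+,\gamma_-,\delta_-)$ is $(2,0,2)$ or $(3,1,1)$,
and the latter violates \eqref{eq:parity}. So $C=1+\eta$ with
$\eta=z^{r_2-r_1}$, and \eqref{eq:main} reads $1+\zeta^2\eta=Q\,(1+\eta)$. This
is $(\zeta-1)(\zeta-\eta)=0$. Hence $\eta=\zeta$, which is (5).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Proposition~\ref{prop:class} and Lemma~\ref{lem:slice} take the given pair to a
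row of Table~\ref{tab}. That row is unique by Lemma~\ref{lem:distinct}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} T.~Br\"ustle, G.~Dupont, M.~P\'erotin, On maximal green sequences,
\emph{Int. Math. Res. Not.} (2014), 4547--4586.

\bibitem{CHL} P.~Cao, M.~Huang, F.~Li, A conjecture on $C$-matrices of cluster
algebras, \emph{Nagoya Math. J.} \textbf{238} (2020), 37--46.

\bibitem{FZ2} S.~Fomin, A.~Zelevinsky, Cluster algebras II: Finite type
classification, \emph{Invent. Math.} \textbf{154} (2003), 63--121.

\bibitem{FZY} S.~Fomin, A.~Zelevinsky, $Y$-systems and generalized associahedra,
\emph{Ann. of Math.} \textbf{158} (2003), 977--1018.

\bibitem{FZ4} S.~Fomin, A.~Zelevinsky, Cluster algebras IV: Coefficients,
\emph{Compos. Math.} \textbf{143} (2007), 112--164.

\bibitem{FS} E.~Frenkel, A.~Szenes, Thermodynamic Bethe ansatz and dilogarithm
identities I, \emph{Math. Res. Lett.} \textbf{2} (1995), 677--693.

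\bibitem{GP} P.~Galashin, P.~Pylyavskyy, The classification of Zamolodchikov
periodic quivers, \emph{Amer. J. Math.} \textbf{141} (2019), 447--484,
arXiv:1603.03942.

\bibitem{GT} F.~Gliozzi, R.~Tateo, Thermodynamic Bethe ansatz and three-fold
triangulations, \emph{Internat. J. Modern Phys. A} \textbf{11} (1996),
4051--4064.

\bibitem{IK} T.~Ishibashi, S.~Kano, Algebraic entropy of sign-stable mutation
loops, \emph{Geom. Dedicata} \textbf{214} (2021), 79--118, arXiv:1911.07587.

\bibitem{Lyn} R.~C.~Lyness, Note 1581: Cycles, \emph{Math. Gaz.} \textbf{26}
(1942), 62.

\bibitem{Miz1} Y.~Mizuno, Difference equations arising from cluster algebras,
\emph{J. Algebraic Combin.} \textbf{54} (2021), 295--351, arXiv:1912.05710.

\bibitem{Miz2} Y.~Mizuno, Periodic $Y$-systems and Nahm sums: the rank 2 case,
\emph{SIGMA} \textbf{21} (2025), 094, 17 pages, arXiv:2301.13239.

\bibitem{MOT} S.~Morier-Genoud, V.~Ovsienko, S.~Tabachnikov, 2-frieze patterns
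and the cluster structure of the space of polygons, \emph{Ann. Inst. Fourier}
\textbf{62} (2012), 937--987, arXiv:1008.3359.

\bibitem{NS} T.~Nakanishi, S.~Stella, Wonder of sine-Gordon $Y$-systems,
\emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 6835--6886.

\bibitem{Vol} A.~Yu.~Volkov, On the periodicity conjecture for $Y$-systems,
\emph{Comm. Math. Phys.} \textbf{276} (2007), 509--517.

\bibitem{Zam} Al.~B.~Zamolodchikov, On the thermodynamic Bethe ansatz equations
for reflectionless $ADE$ scattering theories, \emph{Phys. Lett. B} \textbf{253}
(1991), 391--394.

\end{thebibliography}

\end{document}
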